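\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\sgn}{sgn}

\title[Weyl's law and Pleijel's theorem for the $1$-Laplacian]{On Weyl's law and Pleijel's theorem for the $1$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda_k(\Omega)$ be the $k$-th Krasnoselskii eigenvalue of the $1$-Laplacian in a bounded open set $\Omega\subset\R^N$, and let $h_k(\Omega)$ be the $k$-th Cheeger constant. We prove the Weyl law
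\[
\Lambda_k(\Omega)\sim c_N\,(k/|\Omega|)^{1/N}
\]
with no assumption on $\partial\Omega$, and we show that $c_N$ is of order $\sqrt N$. For $N=2$ and for $N\ge12$, the quotient $\Lambda_k(\Omega)/h_k(\Omega)$ converges to a constant smaller than one. In these dimensions the two sequences therefore agree for finitely many $k$ only, and Pleijel's nodal domain theorem holds for the $1$-Laplacian. In the plane the Pleijel constant is less than $0.952$. On the two-dimensional sphere, $\Lambda_k=h_k$ if and only if $k\le2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a nonempty bounded open set $\Omega\subset\R^N$, $N\ge2$. Let $X(\Omega)$ be the space of functions $u\in BV(\R^N)$ which vanish a.e.\ outside $\Omega$. We write $\|Du\|$ for the total variation of $u$ in the whole space, so that $P(E)=\|D\chi_E\|$ is the perimeter of a set $E$. The \emph{variational eigenvalues of the $1$-Laplacian} are the numbers
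\begin{equation}\label{eq:Lambda}
\Lambda_k(\Omega):=\inf_{\gamma(A)\ge k}\ \sup_{u\in A}\|Du\|,\qquad k\in\mathbb N.
\end{equation}
Here $A$ runs over the symmetric subsets of $\{u\in X(\Omega):\|u\|_1=1\}$ which are compact in $L^1$. The \emph{genus} $\gamma(A)$ is the least $d$ for which there is an odd continuous map $A\to\R^d\setminus\{0\}$, and $\gamma(\emptyset)=0$. These eigenvalues were constructed in \cite{chang,MS}. For Lipschitz domains, $\Lambda_k(\Omega)$ is the limit as $p\to1$ of the $k$-th Krasnoselskii eigenvalue $\lambda_k(p;\Omega)$ of the $p$-Laplacian, see \cite{LS}.

The geometric counterpart of \eqref{eq:Lambda} is the \emph{$k$-th Cheeger constant}
\begin{equation}\label{eq:h}
h_k(\Omega):=\inf\ \max_{i=1,\dots,k}\frac{P(E_i)}{|E_i|},
\end{equation}
where $E_1,\dots,E_k$ are pairwise disjoint subsets of $\Omega$ of positive measure. It was studied in \cite{parini,BP}. One always has $\Lambda_k(\Omega)\le h_k(\Omega)$, as is seen by taking for $A$ the unit sphere in the span of $\chi_{E_1},\dots,\chi_{E_k}$. For Lipschitz domains, the results of \cite{KF,parini,LS} give
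\[
\Lambda_1(\Omega)=h_1(\Omega)\qquad\text{and}\qquad\Lambda_2(\Omega)=h_2(\Omega).
\]
Two questions arise for large $k$. Does $\Lambda_k(\Omega)$ obey a Weyl law? And do the Cheeger constants continue to describe the spectrum, for infinitely many $k$ or at least to leading order?

For $1<p<\infty$, two-sided bounds of order $k^{p/N}$ for $\lambda_k(p;\Omega)$ go back to \cite{GP,friedlander}. A Weyl law was conjectured by Friedlander \cite{friedlander}, and it was proved by Mazurowski \cite{mazurowski} for the eigenvalues defined through a cohomological index. The analogous law for Gromov's volume spectrum is due to Liokumovich, Marques and Neves \cite{LMN}. Our first result, Theorem \ref{thm:weyl}, deals with $p=1$ and with the genus. It provides constants $0<c_N\le b_N<\infty$ such that
\begin{equation}\label{eq:weyl}
\lim_{k\to\infty}\Bigl(\frac{|\Omega|}{k}\Bigr)^{1/N}\Lambda_k(\Omega)=c_N,
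\qquad
\lim_{k\to\infty}\Bigl(\frac{|\Omega|}{k}\Bigr)^{1/N}h_k(\Omega)=b_N
\end{equation}
for every bounded open set $\Omega$.

For the Laplacian, the second question is answered by Pleijel's argument \cite{pleijel}: the $k$-th eigenvalue equals the energy of a spectral minimal $k$-partition for finitely many $k$ only, cf.\ \cite{HHOT}. That argument compares the Weyl constant with the Faber--Krahn constant. It cannot be repeated directly for $p=1$, where no formula for the Weyl constant is known. To our knowledge, the question has been open even in the plane. We prove in Theorem \ref{thm:gap} that
\begin{equation}\label{eq:main}
\lim_{k\to\infty}\frac{\Lambda_k(\Omega)}{h_k(\Omega)}\le\frac{2\sqrt\pi}{\sqrt\pi+\sqrt[4]{12}}<0.976
\qquad\text{for every bounded open }\Omega\subset\R^2,
\end{equation}
and that the limit is also smaller than one for $N\ge12$. Pleijel's theorem for the $1$-Laplacian follows in these dimensions, see Theorem \ref{thm:pleijel}. Our estimates do not decide the second question for $3\le N\le11$, and we do not determine the value of $c_N$.

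The proof of \eqref{eq:main} rests on a comparison with the Laplacian on a flat torus, which holds for every $k$ (Theorem \ref{thm:torus}). The usual proof of Cheeger's inequality \cite{cheeger} turns a trigonometric polynomial $f$ into the test function $f|f|$ and gives $\Lambda_k\le2\sqrt{\lambda_k}$. This is enough in high dimensions, but not in the plane. There we use $\sgn f$ instead, which removes the factor $2$. The idea of estimating zero sets of polynomials by Crofton's formula is taken from the work of Gromov and Guth on the volume spectrum \cite{gromov,guth}. The resulting bound $c_2\le2\sqrt\pi$ is twice the Weyl constant of that spectrum on surfaces, which was computed by Chodosh and Mantoulidis \cite{CM}. It also coincides with the lower bound for $b_2$ given by the isoperimetric inequality, so this inequality alone leaves no gap. The gap comes from the honeycomb theorem of Bucur and Fragal\`a \cite{BF}.

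\medskip
Section \ref{sec:weyl} contains the proof of \eqref{eq:weyl}. In Section \ref{sec:torus} we compare the $1$-Laplacian with the Laplacian and estimate $c_N$. The consequences for Cheeger constants and nodal domains are drawn in Section \ref{sec:pleijel}. In the final section we treat the sphere $\Sph^2$, where no restriction on $k$ is needed.

\section{Weyl's law}\label{sec:weyl}

\begin{thm}\label{thm:weyl}
For every $N\ge2$ there are constants $0<c_N\le b_N<\infty$ such that \eqref{eq:weyl} holds for every nonempty bounded open set $\Omega\subset\R^N$.
\end{thm}

We work with counting functions. For $t>0$, the set
\[
S_t(\Omega):=\{u\in X(\Omega):\ \|u\|_1=1,\ \|Du\|\le t\}
\]
is symmetric and compact in $L^1$, and therefore
\[
n(t;\Omega):=\gamma(S_t(\Omega))
\]
is finite. Let $m(t;\Omega)$ be the largest number of pairwise disjoint sets $E\subset\Omega$ with $|E|>0$ and $P(E)\le t|E|$. The unit sphere in the span of their characteristic functions lies in $S_t(\Omega)$. Hence $m\le n$ by the Borsuk--Ulam theorem. It follows from \eqref{eq:Lambda} and \eqref{eq:h} that
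\begin{equation}\label{eq:inverse}
\Lambda_k(\Omega)=\inf\{t:\ n(t;\Omega)\ge k\},\qquad h_k(\Omega)=\inf\{t:\ m(t;\Omega)\ge k\}.
\end{equation}

In the rest of this section, $\nu$ stands for either $n$ or $m$. It is nondecreasing in $t$ and in $\Omega$, it is invariant under translations, and
\begin{equation}\label{eq:scaling}
\n(t;r\Omega)=\nu(rt;\Omega)\qquad\text{for }r>0.
\end{equation}
If $\omega_N$ denotes the volume of the unit ball, the sharp Sobolev inequality in $BV$ yields
\begin{equation}\label{eq:FK}
\nu(t;\Omega)=0\qquad\text{whenever}\quad t^N|\Omega|<N^N\omega_N.
\end{equation}
The only further property which we need is a version of the IMS localization formula. Its error term is what allows us to avoid any boundary regularity.

\begin{lem}\label{lem:local}
Let $\{\phi_j\}$ be a locally finite family of nonnegative Lipschitz functions on $\R^N$ such that $\sum_j\phi_j=1$ and $\sum_j|\nabla\phi_j|\le L$ a.e. Set $\Omega_j:=\Omega\cap\{\phi_j>0\}$. Then
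\[
\nu(t;\Omega)\le\sum_j\nu(t+L;\Omega_j).
\]
\end{lem}

\begin{proof}
Only finitely many of the sets $\Omega_j$ are nonempty. For $u\in S_t(\Omega)$, the product rule gives
\[
\sum_j\|D(\phi_ju)\|\le\|Du\|+L\|u\|_1\le(t+L)\sum_j\|\phi_ju\|_1.
\]
Consequently, there is an index $j$ such that
\begin{equation}\label{eq:goodindex}
\phi_ju\ne0\qquad\text{and}\qquad\|D(\phi_ju)\|\le(t+L)\|\phi_ju\|_1.
\end{equation}

Consider first $\nu=n$, and put $n_j:=n(t+L;\Omega_j)$. If $n_j\ge1$, choose an odd continuous map from $S_{t+L}(\Omega_j)$ to the unit sphere of $\R^{n_j}$. Extend it by Tietze's theorem and take the odd part of the extension. This gives a bounded odd continuous map $g_j:L^1(\R^N)\to\R^{n_j}$ with no zeros on $S_{t+L}(\Omega_j)$. The map
\[
G_j(v):=\|v\|_1\,g_j\bigl(v/\|v\|_1\bigr),\qquad G_j(0):=0,
\]
is odd and continuous on $L^1(\R^N)$. If $j$ satisfies \eqref{eq:goodindex}, then $n_j\ge1$ and $G_j(\phi_ju)\ne0$. Thus $u\mapsto(G_j(\phi_ju))_j$ is an odd continuous map from $S_t(\Omega)$ to $\R^{\sum_jn_j}\setminus\{0\}$, which proves the claim for $n$.

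Now let $\nu=m$, and take a family of sets which realizes $m(t;\Omega)$. For each member $E$, apply \eqref{eq:goodindex} to $u=\chi_E/|E|$. By the coarea formula, some superlevel set $E'\subset E\cap\Omega_j$ of $\phi_j\chi_E$ satisfies $|E'|>0$ and $P(E')\le(t+L)|E'|$. The sets $E'$ are pairwise disjoint. Hence each index $j$ is used at most $m(t+L;\Omega_j)$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Denote by $Q_\ell$ an open cube of side $\ell$, and define
\[
\alpha_\nu:=\liminf_{\ell\to\infty}\ell^{-N}\nu(1;Q_\ell).
\]
Packing $Q_\ell$ with balls of radius $N$, we see that $\alpha_n\ge\alpha_m>0$. We claim that $\alpha_\nu<\infty$ and
\begin{equation}\label{eq:counting}
\lim_{t\to\infty}t^{-N}\nu(t;\Omega)=\alpha_\nu|\Omega|
\end{equation}
for all bounded open sets $\Omega$. By \eqref{eq:inverse}, the theorem then holds with $c_N=\alpha_n^{-1/N}$ and $b_N=\alpha_m^{-1/N}$.

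\smallskip
\emph{Upper bound.} Fix $\varepsilon\in(0,1/2)$ and $\ell>2N/\varepsilon$. For $t>0$, put
\[
s:=\Bigl(1-\frac{2N}{\varepsilon\ell}\Bigr)^{-1}t,\qquad r:=\frac\ell s,\qquad L:=\frac{2N}{\varepsilon r},
\]
so that $t+L=s$. Let $Q^j$ be the open cubes of side $r$ centred at the points of the lattice $(1-\varepsilon)r\Z^N$. Every point lies in at most $2^N$ of them. Products of piecewise linear functions of one variable form a partition of unity with $\{\phi_j>0\}=Q^j$ and $\sum_j|\nabla\phi_j|\le L$. By Lemma \ref{lem:local}, \eqref{eq:scaling} and \eqref{eq:FK},
\[
\nu(t;\Omega)\le\sum_j\nu(s;\Omega\cap Q^j)\le M(t)\,\nu(1;Q_\ell),
\]
where $M(t)$ is the number of cubes such that
\[
|\Omega\cap Q^j|\ge\eta r^N,\qquad\eta:=N^N\omega_N\ell^{-N}.
\]

Let $K\subset\Omega$ be compact. For large $t$, every cube which meets $K$ is contained in $\Omega$. There are at most $|\Omega|(1-\varepsilon)^{-N}r^{-N}$ such cubes, since the concentric cubes of side $(1-\varepsilon)r$ are disjoint. The cubes which miss $K$ contribute at most $2^N|\Omega\setminus K|\eta^{-1}r^{-N}$ to $M(t)$. As $|\Omega\setminus K|$ can be made arbitrarily small, we obtain
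\[
\limsup_{t\to\infty}\frac{\nu(t;\Omega)}{t^N}\le(1-\varepsilon)^{-N}\Bigl(1-\frac{2N}{\varepsilon\ell}\Bigr)^{-N}\frac{\nu(1;Q_\ell)}{\ell^N}\,|\Omega|.
\]
The choice $\Omega=Q_1$ shows that $\alpha_\nu<\infty$. We now let $\ell\to\infty$ along a sequence realizing $\alpha_\nu$, and then $\varepsilon\to0$. This gives
\begin{equation}\label{eq:upper}
\limsup_{t\to\infty}t^{-N}\nu(t;\Omega)\le\alpha_\nu|\Omega|.
\end{equation}
Together with \eqref{eq:scaling} and the definition of $\alpha_\nu$, it proves \eqref{eq:counting} for cubes.

\smallskip
\emph{Lower bound.} Choose an open cube $Q\supset\Omega$ and a compact set $K\subset\Omega$. Let $\phi$ be a Lipschitz function with compact support in $\Omega$ such that $0\le\phi\le1$ and $\phi=1$ on $K$. Lemma \ref{lem:local}, applied in $Q$ to $\phi$ and $1-\phi$, gives
\[
\nu(t;Q)\le\nu(t+L;\Omega)+\nu(t+L;Q\setminus K),\qquad L:=2\|\nabla\phi\|_\infty.
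\]
Using \eqref{eq:counting} for $Q$ and \eqref{eq:upper} for the open set $Q\setminus K$, we find
\[
\liminf_{t\to\infty}t^{-N}\nu(t;\Omega)\ge\alpha_\nu|K|.
\]
Taking the supremum over $K$ completes the proof.
\end{proof}

Let $\T:=\R^N/\Z^N$. We define $S_t(\T)$, $n(t;\T)$ and $\Lambda_k(\T)$ as before, with $BV(\T)$ in place of $X(\Omega)$.

\begin{lem}\label{lem:torusweyl}
We have $\lim_{k\to\infty}k^{-1/N}\Lambda_k(\T)=c_N$.
\end{lem}

\begin{proof}
For $r<1$, the cube $Q_r$ embeds into $\T$, and so $n(t;\T)\ge n(t;Q_r)$. Conversely, let $\varepsilon\in(0,1/2)$ and $(1-\varepsilon)r=1/3$. The partition of unity used above then descends to $\T$, where it consists of $3^N$ functions. The proof of Lemma \ref{lem:local} gives $n(t;\T)\le3^Nn(t+L;Q_r)$, with $L$ independent of $t$. Apply \eqref{eq:counting} to both estimates, and let $r\to1$ in the first and $\varepsilon\to0$ in the second. We get $t^{-N}n(t;\T)\to\alpha_n$.
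\end{proof}

\section{Comparison with the Laplacian}\label{sec:torus}

In this section, norms and total variations are taken on $\T$. Let $0=\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of the Laplacian on $\T$. They are the numbers $|\xi|^2$ with $\xi\in2\pi\Z^N$, so that counting lattice points gives
\begin{equation}\label{eq:wN}
\lim_{k\to\infty}k^{-1/N}\sqrt{\lambda_k}=w_N:=2\pi\,\omega_N^{-1/N}.
\end{equation}

\begin{thm}\label{thm:torus}
The following estimates hold for every $k\in\mathbb N$:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:plane} $\Lambda_k(\T)\le\sqrt{\lambda_k}$ if $N=2$;
\item\label{it:upper} $\Lambda_k(\T)\le2\sqrt{\lambda_k}$ for all $N\ge2$;
\item\label{it:lower} $\Lambda_k(\T)\ge0.56\sqrt{\lambda_k}$ for all $N\ge2$.
\end{enumerate}
\end{thm}

Assertion \ref{it:upper} is an inequality of Cheeger type. Assertion \ref{it:lower} is of Buser type, and its proof adapts the heat kernel argument of Ledoux \cite{ledoux}. For \ref{it:plane} we need the following lemma. Let $V_R$ be the space of real trigonometric polynomials whose frequencies $\xi\in2\pi\Z^N$ satisfy $|\xi|\le R$.

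\begin{lem}\label{lem:sign}
Let $N=2$ and $f\in V_R\setminus\{0\}$. Then $u:=\sgn f$ belongs to $BV(\T)$, and it satisfies $\|u\|_1=1$ and $\|Du\|\le R$.
\end{lem}

\begin{proof}
The zero set of $f$ has measure zero, so $\|u\|_1=1$. Fix $q\in\Z^2\setminus\{0\}$ and $x\in\T$ with $f(x)\ne0$. The function $\tau\mapsto f(x+\tau q)$ is a nonzero $1$-periodic trigonometric polynomial of degree at most $R|q|/(2\pi)$. It has at most $R|q|/\pi$ zeros in a period. Its sign therefore has variation at most $2R|q|/\pi$ on $\R/\Z$, and
\[
\int_0^1|u(x+(\tau+s)q)-u(x+\tau q)|\,d\tau\le\frac{2R}\pi\,|sq|\qquad\text{for all }s\in\R.
\]
Integration with respect to $x$ gives
\[
\|u(\cdot+y)-u\|_1\le\frac{2R}\pi\,|y|
\]
for $y=sq$. Such vectors are dense in $\R^2$, and translations are continuous in $L^1$, so the estimate holds for all $y$. Hence $u\in BV(\T)$, and for every unit vector $e$ the measure $e\cdot Du$ has total variation at most $2R/\pi$. The mean value of $|e\cdot z|$ over the unit circle is $2|z|/\pi$. Averaging over $e$, we conclude that $\frac2\pi\|Du\|\le\frac{2R}\pi$.
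\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
The case $k=1$ is trivial. Let $k\ge2$ and $R:=\sqrt{\lambda_k}$. Then $\dim V_R\ge k$, so the sphere
\[
\Sigma:=\{f\in V_R:\ \|f\|_2=1\}
\]
has genus at least $k$. The same is true for its image under any odd continuous map into $L^1(\T)\setminus\{0\}$.

\ref{it:plane} If $f_i\to f$ in $\Sigma$, then $\sgn f_i\to\sgn f$ wherever $f\ne0$, and hence in $L^1$. By Lemma \ref{lem:sign}, $f\mapsto\sgn f$ is thus an odd continuous map from $\Sigma$ to $S_R(\T)$.

\ref{it:upper} For $f\in\Sigma$, the function $u=f|f|$ satisfies $\|u\|_1=1$ and
\[
\|Du\|=2\int_\T|f||\nabla f|\,dx\le2\|\nabla f\|_2\le2R.
\]
Hence $f\mapsto f|f|$ is an odd continuous map from $\Sigma$ to $S_{2R}(\T)$.

\ref{it:lower} Suppose that $n(t;\T)\ge k$. The function $\Phi(a):=|a|^{1/2}\sgn a$ satisfies
\begin{equation}\label{eq:mazur}
|\Phi(a)-\Phi(b)|^2\le2|a-b|,
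\end{equation}
so $u\mapsto\Phi(u)$ is odd and continuous from $L^1$ to $L^2$. By the definition of the genus, there is $u\in S_t(\T)$ such that $v:=\Phi(u)$ is orthogonal to the first $k-1$ real eigenfunctions of the Laplacian. Then $\|v\|_2=1$, and the Fourier coefficients $\hat v(\xi)$ vanish for $|\xi|<R$. By Parseval's identity and \eqref{eq:mazur},
\[
\sum_\xi|\hat v(\xi)|^2\bigl(1-\cos(\xi\cdot y)\bigr)=\frac12\|v(\cdot+y)-v\|_2^2\le\|u(\cdot+y)-u\|_1\le|y\cdot Du|(\T).
\]
We average this inequality over a centred Gaussian vector $y$ with covariance $\sigma^2I$. The mean of $\cos(\xi\cdot y)$ is $e^{-\sigma^2|\xi|^2/2}$, and the mean of $|y\cdot z|$ is $\sigma\sqrt{2/\pi}\,|z|$. Therefore
\[
1-e^{-\sigma^2R^2/2}\le\sigma\sqrt{2/\pi}\;t.
\]
The choice $\sigma=1.6/R$ gives
\[
t\ge\sqrt{\frac\pi2}\,\frac{1-e^{-1.28}}{1.6}\,R\ge\frac{1.25\cdot0.72}{1.6}\,R>0.56\,R.\qedhere
\]
\end{proof}

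Lemma \ref{lem:torusweyl} and \eqref{eq:wN} transfer these estimates to the Weyl constant.

\begin{cor}\label{cor:cN}
For all $N\ge2$ we have $0.56\,w_N\le c_N\le2w_N$. Moreover, $c_2\le w_2=2\sqrt\pi$.
\end{cor}

By Stirling's formula, $w_N\sim\sqrt{2\pi N/e}$ as $N\to\infty$. Thus $c_N$ is of order $\sqrt N$.

\section{Cheeger constants and nodal domains}\label{sec:pleijel}

We use the following theorem of Bucur and Fragal\`a \cite{BF}. If $\Omega\subset\R^2$ is a bounded Lipschitz domain and $H$ is the regular hexagon of unit area, then
\begin{equation}\label{eq:BF}
\lim_{k\to\infty}\Bigl(\frac{|\Omega|}k\Bigr)^{1/2}h_k(\Omega)=h_1(H).
\end{equation}
The Cheeger constant of a polygon $G$ circumscribed about a circle is $\frac{P(G)}{2|G|}+\sqrt{\pi/|G|}$, see \cite{KLR}. Since $P(H)=2\sqrt[4]{12}$, formula \eqref{eq:BF} says that
\begin{equation}\label{eq:b2}
b_2=\sqrt\pi+\sqrt[4]{12}.
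\end{equation}

Let us introduce the constants
\[
\theta_2:=\frac{4\pi}{(\sqrt\pi+\sqrt[4]{12})^2}=0.9517\ldots,
\qquad
\theta_N:=\Bigl(\frac4N\Bigr)^N\,\Gamma\Bigl(\frac N2+1\Bigr)^2\quad\text{for }N\ge12.
\]

\begin{thm}\label{thm:gap}
Let $N=2$ or $N\ge12$, and let $\Omega\subset\R^N$ be a nonempty bounded open set. Then
\[
\lim_{k\to\infty}\frac{\Lambda_k(\Omega)}{h_k(\Omega)}=\frac{c_N}{b_N}\le\theta_N^{1/N}<1.
\]
In particular, $\Lambda_k(\Omega)=h_k(\Omega)$ for at most finitely many $k$.
\end{thm}

\begin{proof}
The value of the limit is given by Theorem \ref{thm:weyl}. For $N=2$, the estimate follows from Corollary \ref{cor:cN} and \eqref{eq:b2}.

Let $N\ge12$. By the isoperimetric inequality, a set of positive measure with $P(E)\le t|E|$ satisfies $|E|\ge N^N\omega_Nt^{-N}$. Hence $m(t;\Omega)\le t^N|\Omega|/(N^N\omega_N)$, which means that $b_N\ge N\omega_N^{1/N}$. Since $\omega_N=\pi^{N/2}/\Gamma(N/2+1)$, Corollary \ref{cor:cN} yields
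\[
\Bigl(\frac{c_N}{b_N}\Bigr)^N\le\frac{(4\pi)^N}{N^N\omega_N^2}=\theta_N.
\]
It remains to check that $\theta_N<1$. Write $\theta_N=F(N/2)^2$, where $F(x):=\Gamma(x+1)(2/x)^x$. We have $F(6)=720/729<1$. The classical inequality $\Gamma'(x)/\Gamma(x)<\log x$ gives
\[
(\log F)'(x)\le\log\frac{x+1}x+\log2-1\le\frac16+\log2-1<0\qquad\text{for }x\ge6.
\]
Thus $F(x)<1$ for all $x\ge6$.
\end{proof}

\begin{rem}
For Lipschitz domains, it was shown in \cite{parini} that $\limsup_{p\to1}\lambda_k(p;\Omega)\le h_k(\Omega)$. By Theorem \ref{thm:gap} and \cite{LS}, this inequality is strict for all large $k$ when $N=2$ or $N\ge12$.
\end{rem}

We turn to eigenfunctions, which are defined through subdifferentials as in \cite{chang,MS}. Since they need not be continuous, their nodal domains have to be counted in a measure theoretic way.

\begin{definition}
A function $u\in X(\Omega)\setminus\{0\}$ is an \emph{eigenfunction} with \emph{eigenvalue} $\lambda$ if there is $s\in L^\infty(\Omega)$ such that $|s|\le1$, $su=|u|$ a.e., and
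\begin{equation}\label{eq:eigen}
\lambda\int_\Omega sv\,dx\le\|Dv\|\quad\text{for all }v\in X(\Omega),\qquad\text{with equality for }v=u.
\end{equation}
\end{definition}

\begin{definition}
The \emph{nodal count} $\mu(u)$ is the supremum of the integers $l$ for which there are pairwise disjoint measurable sets $A_1,\dots,A_l$ such that the functions $u\chi_{A_i}$ belong to $X(\Omega)\setminus\{0\}$ and
\[
u=\sum_{i=1}^lu\chi_{A_i},\qquad\|Du\|=\sum_{i=1}^l\|D(u\chi_{A_i})\|.
\]
\end{definition}

For example, if $u=\chi_E-\chi_F$ with disjoint sets $E$ and $F$, then $\mu(u)$ counts the indecomposable components of $E$ and of $F$.

\begin{thm}\label{thm:pleijel}
Let $N=2$ or $N\ge12$, and let $\Omega\subset\R^N$ be a nonempty bounded open set. If $u_k$ are eigenfunctions with eigenvalues at most $\Lambda_k(\Omega)$, then
\[
\limsup_{k\to\infty}\frac{\mu(u_k)}k\le\theta_N<1.
\]
\end{thm}

\begin{proof}
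Let $u$ be an eigenfunction with eigenvalue $\lambda$, and let $v_i:=u\chi_{A_i}$ be the pieces of a decomposition as above. Since $sv_i=|v_i|$, condition \eqref{eq:eigen} gives $\lambda\|v_i\|_1\le\|Dv_i\|$ for every $i$. The sum of these inequalities is the equality $\lambda\|u\|_1=\|Du\|$, so each of them is an equality. By the coarea formula, some superlevel set $E_i\subset A_i$ of $|v_i|$ has positive measure and satisfies $P(E_i)\le\lambda|E_i|$. This proves that $\mu(u)\le m(\lambda;\Omega)$.

Using \eqref{eq:counting} for $m$ and \eqref{eq:weyl} for $\Lambda_k$, we arrive at
\[
\limsup_{k\to\infty}\frac{\mu(u_k)}k\le\lim_{k\to\infty}\frac{m(\Lambda_k(\Omega);\Omega)}k=\Bigl(\frac{c_N}{b_N}\Bigr)^N.
\]
The claim now follows from Theorem \ref{thm:gap}.
\end{proof}

Note that $\theta_N^{1/N}\to2/e$ as $N\to\infty$, so the Pleijel constant of the $1$-Laplacian decays exponentially with the dimension.

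\section{The two-dimensional sphere}\label{sec:sphere}

Let $\Sph^2$ be the unit sphere in $\R^3$. Define $\Lambda_k(\Sph^2)$ and $h_k(\Sph^2)$ by \eqref{eq:Lambda} and \eqref{eq:h}, using the intrinsic area, perimeter and total variation. Here the argument of Lemma \ref{lem:sign} identifies all cases of equality.

\begin{prop}
For every $k\ge3$,
\[
\Lambda_k(\Sph^2)\le\bigl\lfloor\sqrt{k-1}\bigr\rfloor\le\sqrt{k-1}<h_k(\Sph^2).
\]
Moreover, $\Lambda_1(\Sph^2)=h_1(\Sph^2)=0$ and $\Lambda_2(\Sph^2)=h_2(\Sph^2)=1$.
\end{prop}

\begin{proof}
Let $d:=\lfloor\sqrt{k-1}\rfloor$. The restrictions to $\Sph^2$ of the polynomials of degree at most $d$ form a space of dimension $(d+1)^2\ge k$. A nonzero element $f$ of this space has at most $2d$ zeros on almost every great circle. By Crofton's formula, its zero set has length at most $2\pi d$. Hence $u=(4\pi)^{-1}\sgn f$ satisfies $\|u\|_1=1$ and $\|Du\|\le d$. As in the proof of Theorem \ref{thm:torus}\,\ref{it:plane}, we obtain $\Lambda_k(\Sph^2)\le d$.

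Suppose that $h_k(\Sph^2)\le\sqrt{k-1}$ for some $k\ge3$. The spherical isoperimetric inequality reads
\begin{equation}\label{eq:iso}
P(E)^2\ge|E|\,(4\pi-|E|),
\end{equation}
with equality only for caps. It bounds the areas along a minimizing sequence from below. By compactness in $BV$ and lower semicontinuity, $h_k(\Sph^2)$ is therefore attained by some sets $E_1,\dots,E_k$. From \eqref{eq:iso} and $P(E_i)^2\le(k-1)|E_i|^2$ we get $|E_i|\ge4\pi/k$. Thus all the areas equal $4\pi/k$, equality holds in \eqref{eq:iso}, and the sets $E_i$ are caps which tile the sphere. This is impossible: two caps smaller than a hemisphere with disjoint interiors have at most one boundary point in common, so finitely many such caps cannot cover the boundary circle of $E_1$ from outside.

The case $k=1$ is clear from constant functions, and two hemispheres show that $\Lambda_2(\Sph^2)\le h_2(\Sph^2)\le1$. For the opposite inequality, let $A$ be admissible in \eqref{eq:Lambda} with $\gamma(A)\ge2$. The set $O:=\{u\in L^1:|\{u>0\}|>2\pi\}$ is open and disjoint from $-O$. Hence $A$ is not contained in $O\cup(-O)$. If $u\in A$ lies outside this union, then for every $\tau>0$ the sets $\{u>\tau\}$ and $\{u<-\tau\}$ have area at most $2\pi$. By \eqref{eq:iso}, their perimeters are at least as large as their areas. The coarea formula gives $\|Du\|\ge\|u\|_1=1$, and so $\Lambda_2(\Sph^2)\ge1$.
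\end{proof}

\end{document}
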